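\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\spange}{\operatorname{Span}_{\geq 0}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dfn}[1]{\textcolor{violet}{\emph{#1}}}

\begin{document}

\title[A Short Proof of Dyer's Conjecture for $U_3$]{A Short Proof of Dyer's Lattice Conjecture\\ for the Rank~$3$ Universal Coxeter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

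\begin{abstract}
Barkley, Defant, Hersh, McCammond, McConville, and Speyer showed that the biclosed sets of the rank~$3$ universal Coxeter group are weakly separable, and hence that they form a lattice. We give a short proof. Counting corners in a triangulated polygon produces a line, and a single reflection shows that this line separates. After one adjustment to the count, the proof covers every hyperbolic triangle group.
\end{abstract}

\maketitle

\section*{Introduction}

Ordering the elements of a Coxeter group $W$ by containment of their inversion sets gives the \emph{weak order}. Meets always exist in this poset \cite{Bjorner}, but joins can fail to exist once $W$ is infinite. Dyer \cite{Dyer} proposed to supply the missing joins by admitting infinite analogues of inversion sets.

Write $\Phi^+$ for the positive roots of $W$. A subset of $\Phi^+$ is \dfn{closed} if it contains every root in the nonnegative span of two of its members, and \dfn{biclosed} if its complement is closed as well. Under containment, the biclosed sets form the \dfn{extended weak order}. A set $R\subseteq\Phi^+$ is \dfn{weakly separable} if
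\[
\spange R\cap\spange(\Phi^+\setminus R)=\{0\}.
\]

Dyer conjectured that the extended weak order is always a complete lattice \cite[Section~2.5]{Dyer}. The affine case was settled by Wang \cite{Wang} in rank~$3$ and by Barkley and Speyer \cite{BS} in all ranks. Barkley, Defant, Hersh, McCammond, McConville, and Speyer then treated the universal Coxeter group $U_3$ of rank~$3$ \cite{U3}, and more recently all groups of rank~$3$ \cite{Rank3}. Our purpose is to give a short proof of the main theorem of \cite{U3}.

\begin{mainthm}[{\cite[Theorem~1]{U3}}]\label{thm:main}
In the root system of $U_3$, all biclosed subsets of $\Phi^+$ are weakly separable. Moreover, the extended weak order of $U_3$ is a complete lattice.
\end{mainthm}

The plan comes from \cite{U3,Rank3}. Color a biclosed set red and its complement blue. After rescaling, the roots accumulate on a circle. One shows first that the two colors divide this circle into two arcs, and second that the line through the ends of the arcs separates the roots. We keep this plan and give a brief argument for each step.

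For the first step, \cite{U3} constructs curves called \emph{snakes} through the Cayley graph and studies their limits. The sequel \cite{Rank3} passes to the limit from a Polygon Lemma, which it proves with a snake construction adapted to the polygon. (Our account of \cite{Rank3} follows its introduction.) Lemma~\ref{lem:polygon} below is a version of that Polygon Lemma, but no curves appear in its proof: we count certain corners once by triangles and once by vertices. For the second step, \cite{U3} uses height estimates in rank~$2$ subsystems when the line is a secant, and a case analysis of snakes when it is a tangent. We observe instead that the reflection in a root on the wrong side of the line would have to preserve both arcs, which is impossible. This handles secants and tangents together.

Both arguments have precedents. The count is of the kind used in Cauchy's rigidity theorem, and the arrows it involves resemble those of Conway's topograph \cite{Conway}. The reflection argument is a discrete relative of polarization \cite{BrockSolynin}, and reflected limit points also occur in \cite[Section~6]{U3}, in a test for biclosedness. The passage from weak separability to the lattice property is due to Labb\'e \cite[Corollary~2.36]{Labbe}; we include a proof. The description of joins by $2$-closure in \cite[Theorem~2]{U3} is a separate result, which we neither use nor reprove.

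Sections~\ref{sec:roots} and~\ref{sec:signed} fix notation and collect known elementary facts. The corner count is in Section~\ref{sec:corners} and the reflection argument is in Section~\ref{sec:separating}. Section~\ref{sec:join} constructs joins and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:triangle}, which is not needed for that theorem, extends the proof to the other hyperbolic groups treated in \cite{Rank3}.

\section{Roots and the Farey Tessellation}\label{sec:roots}

The facts quoted in this section are classical; see \cite[Chapters~5 and~6]{Humphreys}. Let $V=\RR^3$ have basis $\Delta=\{\alpha_1,\alpha_2,\alpha_3\}$, and give it the symmetric bilinear form with $\ip{\alpha_i}{\alpha_i}=1$ and $\ip{\alpha_i}{\alpha_j}=-1$ for $i\neq j$. Put $Q(x)=\ip xx$, and call $x$ \dfn{isotropic} if $x\neq0$ and $Q(x)=0$. When $Q(\beta)=1$, let
\[
r_\beta(x)=x-2\ip x\beta\beta .
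\]
The group $U_3$ is generated by the reflections $s_i=r_{\alpha_i}$, and its \dfn{roots} are the elements of $\Phi=U_3\Delta$. We have $\Phi=\Phi^+\sqcup-\Phi^+$, where $\Phi^+=\Phi\cap\spange\Delta$. The reflection in any root permutes $\Phi$, and $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$.

The \dfn{height} $h(x)$ is the sum of the coordinates of $x$. Roots have integer coordinates, so only finitely many positive roots have height below a given bound. Since $Q(x)=2(x_1^2+x_2^2+x_3^2)-h(x)^2$, the form is positive definite on $\ker h$, and we use it to measure distance in the affine plane $\AA=\{x:h(x)=1\}$. Then
\[
\DD=\{x\in\AA:Q(x)\leq0\}
\]
is a round disk with center $O=(\frac13,\frac13,\frac13)$, and every isotropic vector is a multiple of a point of $\partial\DD$. For $\beta\in\Phi^+$, the \dfn{rescaled root} $\wh\beta=\beta/h(\beta)$ lies in the triangle $\conv\Delta$ and outside $\DD$.

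\begin{definition}[Walls, Caps, and Tiles]
For $\beta\in\Phi^+$, the \dfn{wall} of $\pm\beta$ is the chord $\{x\in\DD:\ip x\beta=0\}$, and the \dfn{cap} of $\beta$ is $\{x\in\DD:\ip x\beta\geq0\}$. No cap contains $O$, because $\ip O\beta=-h(\beta)/3$. The walls cut the interior $\DD^\circ$ into triangles that meet edge to edge and have all their vertices on $\partial\DD$. This is the \dfn{Farey tessellation}, and we call its closed triangles \dfn{tiles}.
\end{definition}

Part (b) of the next lemma is a special case of \cite[Theorem~4.4]{DHR}.

\begin{lemma}\label{lem:caps}
\textup{(a)} The cap of $\beta\in\Phi^+$ lies within distance $1/h(\beta)$ of $\wh\beta$.

\textup{(b)} The set of accumulation points of the rescaled roots is $\partial\DD$.
\end{lemma}

\begin{proof}
For $x$ in the cap, $Q(x-\wh\beta)=Q(x)-2\ip x{\wh\beta}+h(\beta)^{-2}\leq h(\beta)^{-2}$. This is (a). Accumulation points lie on $\partial\DD$ because $Q(\wh\beta)=h(\beta)^{-2}$. If $q\in\partial\DD$ were not an accumulation point, then by (a) some neighborhood of $q$ would meet only finitely many walls. A nearby point of $\partial\DD$ would then have a neighborhood meeting no wall, so a single tile would contain an arc of $\partial\DD$. A triangle cannot do so.
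\end{proof}

\section{Biclosed Sets and Positive Relations}\label{sec:signed}

From here through Section~\ref{sec:separating}, $R$ is a biclosed set and $B=\Phi^+\setminus R$. Roots in $R$ and their walls are \dfn{red}; roots in $B$ and their walls are \dfn{blue}. Put
\[
T=R\cup(-B),
\]
so that $T$ contains exactly one of $\beta$ and $-\beta$ for every root $\beta$.

\begin{definition}[Positive Relations]
A \dfn{positive relation} is an equation $c_1\tau_1+\dots+c_k\tau_k=0$ with $k\geq1$, all $c_i>0$, and all $\tau_i\in T$.
\end{definition}

Taking heights shows that a positive relation has terms from both $R$ and $-B$. Hence $R$ is weakly separable if and only if there is no positive relation.

\begin{lemma}\label{lem:three}
No positive relation has three or fewer terms. Consequently, each of $T$ and $-T$ contains every root in the nonnegative span of two of its members.
\end{lemma}

\begin{proof}
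Such a relation would put a root of one color in the nonnegative span of at most two roots of the other color. For the second claim, if a root $\gamma\notin T$ were in the nonnegative span of $\tau,\tau'\in T$, then $\tau$, $\tau'$, and $-\gamma$ would give such a relation. The claim for $-T$ follows by negation.
\end{proof}

The next two lemmas are well known; compare \cite[Lemma~4.1]{Dyer}.

\begin{lemma}\label{lem:simple}
The only closed set containing $\Delta$ is $\Phi^+$. Hence every nonempty biclosed set meets $\Delta$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Phi^+\setminus\Delta$. Since $\ip\gamma\gamma>0$, we have $\ip\gamma{\alpha_i}>0$ for some $i$. Then $\gamma=s_i\gamma+2\ip\gamma{\alpha_i}\alpha_i$, where $s_i\gamma$ is a positive root of smaller height. The first claim follows by induction on height. Apply it to the complement to get the second.
\end{proof}

\begin{lemma}\label{lem:finite}
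If $R$ or $B$ is finite, then $R$ is weakly separable.
\end{lemma}

\begin{proof}
By symmetry, assume that $R=T\cap\Phi^+$ is finite. Choose $w\in U_3$ to minimize $|T\cap w\Phi^+|$. The set $ws_i\Phi^+$ arises from $w\Phi^+$ by negating $w\alpha_i$, so minimality gives $-w\alpha_i\in T$ for all $i$. By Lemmas~\ref{lem:three} and~\ref{lem:simple}, $T=-w\Phi^+$. Thus $h\circ w^{-1}$ is negative on $T$, and there is no positive relation.
\end{proof}

\section{Corners and Arcs}\label{sec:corners}

Each wall is the wall of a unique $\tau\in T$. Draw an \dfn{arrow} across it toward the side where $\ip\cdot\tau$ is positive. Arrows on red walls point away from $O$, and arrows on blue walls point toward $O$. A corner of a tile is \dfn{matched} if the arrows on its two edges both enter the tile or both leave it. See Figure~\ref{fig:corners}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,>=stealth]
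\draw[gray] (0,0) circle (2);
\draw (234:2)--(90:2)--(306:2);
\draw[red,very thick] (90:2)--(162:2)--(234:2);
\draw[blue,very thick] (234:2)--(306:2)--(18:2)--(90:2);
\foreach \a in {126,198} \draw[->,thick] (\a:1.4)--(\a:1.9);
\foreach \a in {270,342,54} \draw[->,thick] (\a:1.85)--(\a:1.35);
\draw[->,thick] (162:0.4)--(162:0.9);
\draw[->,thick] (18:0.85)--(18:0.35);
\foreach \a in {162,306,18} \fill (\a:1.68) circle (2pt);
\node at (0,-0.2) {$O$};
\end{tikzpicture}
\caption{A schematic pentagon made of three tiles. Dots mark the matched corners. The color changes at the two vertices that have no dot.}
\label{fig:corners}
\end{figure}

\begin{lemma}\label{lem:polygon}
Let $P$ be a convex polygon that contains $O$ and is a union of finitely many tiles. Then the color changes at most twice around the boundary of $P$.
\end{lemma}

\begin{proof}
Suppose $P$ has $n$ vertices and the color changes at $c$ of them. All vertices of tiles lie on $\partial\DD$, so $P$ consists of $n-2$ tiles. In each tile, two of the three arrows both enter or both leave. Hence there are at least $n-2$ matched corners in $P$.

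Now fix a vertex $p$ of $P$, and sweep across the angle of $P$ at $p$, meeting the edges $e_0,\dots,e_m$ in turn. Each of their arrows points forward or backward along the sweep. Let $\beta_i$ be the root of $e_i$ for which $\ip\cdot{\beta_i}$ is positive on the forward side. These affine functions on $\AA$ vanish at $p$, and their gradients turn monotonically through an angle less than $\pi$. So $\beta_j\in\spange\{\beta_i,\beta_k\}$ whenever $i<j<k$. The arrow on $e_i$ points forward exactly when $\beta_i\in T$. By Lemma~\ref{lem:three}, the arrows therefore reverse direction at most once during the sweep.

The corner between $e_{i-1}$ and $e_i$ is matched exactly when the direction reverses there. Likewise, the sides $e_0$ and $e_m$ have the same color exactly when their arrows both enter or both leave $P$, that is, when one points forward and the other backward. So there is no matched corner at $p$ if the color changes at $p$, and there is exactly one otherwise. Summing over $p$ gives $n-c\geq n-2$.
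\end{proof}

Let $L_R$ and $L_B$ be the sets of accumulation points of the rescaled red roots and the rescaled blue roots. They are topologically closed, and their union is $\partial\DD$ by Lemma~\ref{lem:caps}(b). The following is the two-arc statement of \cite{Rank3}.

\begin{proposition}\label{prop:arcs}
If $R$ and $B$ are infinite, then there is a nonzero linear functional $f$ on $V$, vanishing at some point of $\partial\DD$, such that
\[
L_R=\{q\in\partial\DD:f(q)\geq0\}\qquad\text{and}\qquad L_B=\{q\in\partial\DD:f(q)\leq0\}.
\]
\end{proposition}

\begin{proof}
We claim that no four distinct points $q_1,\dots,q_4$ of $\partial\DD$, listed in cyclic order, lie alternately in $L_R$ and $L_B$. Otherwise, Lemma~\ref{lem:caps}(a) provides positive roots $\gamma_1,\dots,\gamma_4$ of alternating colors whose caps lie in small disjoint neighborhoods of $q_1,\dots,q_4$. Pick $x_i\in\DD^\circ$ on the wall of $\gamma_i$ and on no other wall, and set
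\begin{align*}
X&=\{\beta\in\Phi^+:\ip{x_i}\beta>0\text{ for some }i\},\\
P&=\{x\in\DD:\ip x\beta\leq0\text{ for all }\beta\in\Phi^+\setminus X\}.
\end{align*}
The set $X$ is finite by Lemma~\ref{lem:caps}(a), since rescaled roots lie outside $\DD$. A tile is determined by the set of caps containing it, so the convex set $P$ is a union of finitely many tiles. It contains $O$ and every $x_i$. No $\gamma_i$ lies in $X$, because the four caps are disjoint. Hence each $x_i$ lies on a side of $P$ with the color of $\gamma_i$. These sides alternate in color, contrary to Lemma~\ref{lem:polygon}.

Both $L_R$ and $L_B$ are nonempty, by compactness of $\conv\Delta$. Both are connected by the claim, since a point outside one lies in the other. The claim also gives $|L_R\cap L_B|\leq3$. So either they are complementary closed arcs with endpoints $p$ and $p'$, or one is a point $p$ and the other is all of $\partial\DD$. Choose $f$, with the appropriate sign, to vanish on the line through $p$ and $p'$ in the first case and on the tangent line at $p$ in the second.
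\end{proof}

\section{The Separating Plane}\label{sec:separating}

\begin{proposition}\label{prop:reflect}
Suppose $R$ and $B$ are infinite, and let $f$ be as in Proposition~\ref{prop:arcs}. Then $f\geq0$ on $T$.
\end{proposition}

\begin{proof}
Let $C$ be the topological closure of $\{c\tau:c>0,\ \tau\in T\}$ in $V$. A point of $\partial\DD$ lies in $C$ exactly when it lies in $L_R$, and its negative lies in $C$ exactly when the point lies in $L_B$. Thus Proposition~\ref{prop:arcs} says that
\begin{equation}\label{eq:cone}
q\in C\iff f(q)\geq0\qquad\text{for every isotropic }q.
\end{equation}

Suppose that $f(\beta)<0$ for some $\beta\in T$. We claim that $f(r_\beta q)\geq0$ whenever $q$ is isotropic and $f(q)\geq0$. If $\ip q\beta\geq0$, this is clear from
\[
f(r_\beta q)=f(q)-2\ip q\beta f(\beta).
\]
If $\ip q\beta<0$, use \eqref{eq:cone} to write $q=\lim c_n\tau_n$ with $c_n>0$ and $\tau_n\in T$. For large $n$ we have $\ip{\tau_n}\beta<0$, so the root $r_\beta\tau_n$ lies in $\spange\{\tau_n,\beta\}$, and hence in $T$ by Lemma~\ref{lem:three}. Therefore $r_\beta q\in C$, and \eqref{eq:cone} gives the claim.

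Apply the claim to $\pm q$ and $\pm r_\beta q$. It shows that $f$ and $f\circ r_\beta$ have the same sign (positive, zero, or negative) at every point of $\partial\DD$. A line that meets a circle is determined by its intersection with the circle, so $f\circ r_\beta=\lambda f$ for some $\lambda>0$. Evaluating at $\beta$ gives $-f(\beta)=\lambda f(\beta)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:separable}
Every biclosed set $R$ is weakly separable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:finite}, we may assume that $R$ and $B$ are infinite. Suppose there is a positive relation. By Proposition~\ref{prop:reflect}, all of its terms lie in the plane $\ker f$. Carath\'eodory's theorem in that plane puts $0$ in the convex hull of at most three of them, contrary to Lemma~\ref{lem:three}.
\end{proof}

\section{Joins}\label{sec:join}

In view of Theorem~\ref{thm:separable}, the next statement is Labb\'e's join formula \cite[Corollary~2.36]{Labbe}. We write $\wh Y=\{\wh\beta:\beta\in Y\}$ for $Y\subseteq\Phi^+$.

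\begin{proposition}\label{prop:join}
Any family $\{R_i\}_{i\in I}$ of biclosed sets has the join $J=\Phi^+\cap\spange\bigcup_{i\in I}R_i$.
\end{proposition}

\begin{proof}
The set $J$ is closed. By Theorem~\ref{thm:separable}, it lies in every biclosed set that contains all the $R_i$. It remains to show that $\Phi^+\setminus J$ is closed, and we may assume that no $R_i$ is empty.

Suppose that $\beta,\beta'\in\Phi^+\setminus J$ and that the open segment $\sigma$ from $\wh\beta$ to $\wh\beta'$ meets $\wh J$. Let $\ell$ be the line containing $\sigma$, and let $K=\conv\bigcup_i\wh R_i$. The convex set $K\cap\ell$ meets $\sigma$ but omits its endpoints, so $K\cap\ell\subseteq\sigma$. Each $\conv\wh R_i$ is disjoint from $\sigma$ by Theorem~\ref{thm:separable}, and so it lies strictly on one side of $\ell$. Both sides occur, since $K$ meets $\ell$. By Lemma~\ref{lem:simple}, $K$ then contains two elements of $\Delta$ strictly on opposite sides of $\ell$. The side of $\conv\Delta$ joining them crosses $\ell$ at a point of $K\cap\ell\subseteq\sigma$. This forces $\wh\beta$ or $\wh\beta'$ to lie outside $\conv\Delta$, which is impossible.
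\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Theorem~\ref{thm:separable}. All joins exist by Proposition~\ref{prop:join}. Complementation reverses the extended weak order, so all meets exist too.
\end{proof}

\section{Other Triangle Groups}\label{sec:triangle}

Let $W$ be a Coxeter group of rank~$3$ whose exponents $m_{ij}\in\{2,3,\dots,\infty\}$ satisfy $\frac1{m_{12}}+\frac1{m_{13}}+\frac1{m_{23}}<1$, and take $\ip{\alpha_i}{\alpha_j}=-\cos(\pi/m_{ij})$ for $i\neq j$. The following is the hyperbolic case of the main results of \cite{Rank3}.

\begin{theorem}
Theorem~\ref{thm:main} holds with $W$ in place of $U_3$.
\end{theorem}

\begin{proof}
The group $W$ is generated by the reflections in the sides of a hyperbolic triangle with angles $\pi/m_{ij}$ \cite[Chapter~6]{Humphreys}. Let $O\in\AA$ be the incenter of this triangle, so that $\ip O\cdot$ is a negative multiple of $h$. Again $\DD$ is a round disk centered at $O$, and the walls cut $\DD^\circ$ into a locally finite tessellation by triangles. Local finiteness implies that only finitely many positive roots have height below a given bound. The one difference from Section~\ref{sec:roots} is that tiles may have vertices in $\DD^\circ$, and this affects only the proof of Lemma~\ref{lem:polygon}.

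Suppose the tiles of $P$ have $n$ vertices on the boundary of $P$ and $k$ in its interior, and that the color changes $c$ times. By Euler's formula there are $n+2k-2$ tiles, and hence at least that many matched corners. A vertex at which $P$ has angle less than $\pi$ is treated as before. In a sweep $e_0,\dots,e_m$ through a straight angle, the arrows reverse at most once among $e_0,\dots,e_{m-1}$. The total number of reversals is odd, because $e_0$ and $e_m$ are on the same wall, so it is exactly one. Thus a boundary vertex with angle $\pi$ has one matched corner and no color change, and an interior vertex has two matched corners. We obtain $n-c+2k\geq n+2k-2$, so $c\leq2$.
\end{proof}

\end{document}
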